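\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\S{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{propos}[theorem]{Proposition}
\def\proof{\noindent{\bf Proof}\/.\ }
\def\qed{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}
\title{The dissymmetry theorem for two-connected graphs
without the decomposition tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gagarin, Labelle, Leroux and Walsh expressed the species $\B$ of 2-connected
graphs with 3-connected components in a prescribed class $\F$ in terms of $\F$
and of a species $\R$ of two-pole networks, itself determined by a functional
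equation. Their proof rests on the decomposition theorems of Tutte and
Trakhtenbrot and on the center of a tree. We give a short proof which assumes
only two textbook forms of Menger's theorem. Fixing an edge shows that a graph
has one more rooting on one side of the dissymmetry identity than on the other,
and a majority rule injects the smaller set canonically into the larger. No
tree is constructed. The network equation and the explicit formula for $\B$
are obtained as species isomorphisms, and the uniqueness of the classical
3-decomposition is recovered at the end.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. \emph{Multigraphs}, which may have multiple
edges but no loops, serve as auxiliary objects. A 3-connected graph has at
least four vertices, while $K_2$ and the multiple edges on two vertices count
as 2-connected. A \emph{polygon} is a cycle of length at least 3. A pair of
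vertices is \emph{separating} if deleting it leaves a disconnected graph.

We use the language of species \cite{BLL}. The species of singletons, of sets
and of polygons are written $X$, $E$ and $\C$, and $E_2$ and $E_{\geq2}$ are the
sets of size 2 and of size at least 2. An identity between species stands for
a bijection that commutes with relabelling.

A \emph{network} is a connected graph $N$ with two \emph{poles} $0$ and $1$ for
which $N\cup01$, the graph with the edge $01$ supplied if it is missing, is
2-connected. Only the other vertices, called \emph{internal}, carry labels. In
formulas, $y$ denotes the one-edge network, and $1$ denotes two isolated poles,
which we do not count as a network.

Given a species $\F$ of 3-connected graphs, let $\B$ and $\R$ be the species of
2-connected graphs and of networks whose 3-connected components lie in $\F$.
Suitable choices of $\F$ give the series-parallel, the planar and the
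$K_{3,3}$-free graphs. The main result of Gagarin, Labelle, Leroux and Walsh
\cite{GLLW} is a dissymmetry theorem for $\B$, together with a functional
equation for $\R$ and the resulting formula for $\B$ in terms of $\F$ and $\R$
(Theorems 1, 8 and 9 and Corollary 10 there). Chapuy, Fusy, Kang and Shoilekova
\cite{CFKS} independently obtained a similar grammar.

Both papers take as given the canonical decomposition tree of a 2-connected
graph (see Mac~Lane \cite{MacLane}, Tutte \cite{Tutte}, Hopcroft and Tarjan
\cite{HT}, and Cunningham and Edmonds \cite{CE}) and then use its center. The
network equation comes from Trakhtenbrot's theorem \cite{Trakh}, which Walsh
\cite{Walsh} had applied to enumeration. The difficulty lies in these quoted
results. The recent construction of the tree by Carmesin and Kurkofka
\cite{CK}, for instance, determines how two separations can cross, builds a
tree from those that cross no other, and classifies the torsos of this tree.

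In this paper we prove the same identities without any of these steps. The
only structural input is that one side of a 2-separation must lie within a
single edge of a 3-connected core (Lemma~\ref{lem:rigid}). We define the
rootings directly, as partitions of the edge set. The dissymmetry theorem then
reduces to two remarks about a partition: exactly one part contains a given
edge, and at most one part contains a majority of the edges
(Proposition~\ref{prop:count}). From graph theory we assume only the following
two facts (see \cite{Diestel}).
\begin{enumerate}
\item[(M2)] A multigraph with at least two edges and no isolated vertex is
2-connected if and only if every two edges lie on a common cycle, where two
parallel edges form a cycle.
\item[(M3)] Every two vertices of a 3-connected graph are joined by three
internally disjoint paths.
\end{enumerate}

Several ingredients are classical. Lemma~\ref{lem:rigid} is a form of the
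familiar fact that two vertices cannot separate the branch vertices of a
subdivided 3-connected graph. Proposition~\ref{prop:h} is the main case of
Trakhtenbrot's theorem. The description by maximal subnetworks in its proof is
the one used for SPQR-trees by Di~Battista and Tamassia \cite{DT}, and it
parallels Gallai's modular decomposition \cite{Gallai}. Our hinges and links
are essentially the pairs and separations at which Tutte splits a graph (see
\cite{Tutte,CFKS}), with the edges added. The count is modelled on that of the
vertices and edges of a tree, which underlies Otter's formula \cite{Otter}, and
the majority rule comes from Jordan's centroid \cite{Jordan}. The contribution
of this paper is to combine them so that no global decomposition has to be
established.

Section~2 treats networks and cores. Section~3 proves the dissymmetry theorem
and Section~4 the functional equations. Section~5, on which these proofs do not
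depend, verifies that our 3-components and bonds are the classical ones used
in \cite{GLLW}.

\section{Operations on networks}

By (M2), a network is the same thing as a non-empty union of paths from one
pole to the other. We identify a set of edges with the subgraph that it forms.

\subsection{Substitution of networks for edges}

Let $g$ be a 2-connected multigraph. By (M2), a non-empty proper subset $A$ of
its edges shares at least two vertices with its complement $A^c$.

\begin{defn}
\emph{The set $A$ is a \emph{piece} of $g$ if it shares exactly two vertices,
its \emph{poles}, with $A^c$. A \emph{dissection} of $g$ is a partition of its
edges into at least two pieces, called \emph{parts}. The \emph{core} of a
dissection is the multigraph obtained by replacing each part with an edge
between its poles.}
\end{defn}

\begin{lemma}\label{lem:basic}
\emph{a)} Every piece is a network, possibly with multiple edges.\\
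\emph{b)} The core $M$ of a dissection of $g$ is 2-connected. A union of parts
is a piece of $g$ if and only if the corresponding edges form a piece of $M$,
and the poles are then the same.\\
\emph{c)} If $M$ is simple, all the paths between two given vertices of $g$
that have no inner vertex in $M$ lie in a single part. In particular, $M$
determines the dissection.\\
\emph{d)} Substituting networks for the edges of a 2-connected multigraph $M$
with at least two edges gives a 2-connected multigraph, dissected with core $M$.
\end{lemma}
\proof A cycle with edges both in a piece and outside it runs through the piece
along a path between the poles. With (M2), this gives a). It also shows that a
cycle through two parts becomes a cycle of $M$, so $M$ is 2-connected. The rest
of b) holds because an internal vertex of a part lies in no other part. For the
same reason, a path can change parts only at a vertex of $M$. This gives c),
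since two parts share at most one vertex when $M$ is simple.

For d), delete one vertex. Every other vertex can still reach a pole of its
network. The surviving vertices of $M$ can reach each other, since $M$ stays
connected after losing one vertex or one edge. \qed

As in \cite{GLLW}, an $(\M\uparrow\N)$-structure is obtained by substituting
networks of $\N$ for the edges of a core in $\M$, and the core is remembered.
Here $\N$ must be \emph{symmetric}, that is, closed under exchanging the poles.
The composition is \emph{canonical} if the resulting graph or network
determines the core.

\subsection{Series and parallel composition}\label{sec:sp}

A \emph{branch} is a network whose poles are non-adjacent and whose internal
vertices induce a connected graph. All other networks are \emph{$p$-networks}.
Every network is uniquely the parallel composition of a set of branches and
possibly the edge $01$: there is one branch for each connected component left
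when the poles are deleted. A 2-connected graph is a network for any choice of
two poles $a,b$, so we may speak of its \emph{branches at} $\{a,b\}$.

An \emph{$s$-network} is a network with a cutvertex. Since a network is a union
of paths between its poles, its cutvertices are the internal vertices common to
all these paths. They occur in the same order on each path, and they cut an
$s$-network into a series of at least two networks without cutvertices. This is
its only factorization of that kind. Every $s$-network is a branch, because a
parallel composition of two or more networks has no cutvertex, by
Lemma~\ref{lem:basic}~d). The remaining branches are the \emph{$h$-networks}.
Thus each network has exactly one of the types $s$, $p$ and $h$.

\subsection{Three-connected cores}

\begin{lemma}\label{lem:rigid}
Suppose that a dissection of $g$ has a 3-connected core $M$. Then, for every
piece $A$ of $g$, either $A$ or $A^c$ is contained in a part.
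\end{lemma}
\proof Let $a,b$ be the poles of $A$. Internally disjoint paths of $M$ lift to
internally disjoint paths of $g$. By (M3), the vertices of $M$ other than $a,b$
therefore lie in one connected component of $g-\{a,b\}$. After exchanging $A$
and $A^c$ if necessary, no internal vertex of $A$ is in $M$. Since $A$ is a
union of paths from $a$ to $b$, Lemma~\ref{lem:basic}~c) applies. \qed

\begin{propos}\label{prop:h}
A piece $A$ of a 2-connected graph $g$ is an $h$-network if and only if $A^c$
is a part of a dissection with 3-connected core. This dissection is unique.
\end{propos}
\proof Let $A$ be an $h$-network. There are dissections with at least three
parts, one of them $A^c$, since $A$ can be cut into single edges. Take one with
the fewest parts and let $M$ be its core. If $M$ had three edges, it would be a
triangle or a triple edge, and $A$ would have type $s$ or $p$. So $M$ has at
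least four edges. It has no piece $D$ with $|D|,|D^c|\geq2$, for we could then
merge the parts on the side not containing $A^c$. Two parallel edges would form
such a piece, and so would a branch at a separating pair. Hence $M$ is simple
and 3-connected.

Conversely, take any dissection as in the statement. If $D\subsetneq A$ is a
piece, then $D^c$ properly contains the part $A^c$, so $D$ lies in a part by
Lemma~\ref{lem:rigid}. The parts other than $A^c$ are therefore exactly the
maximal pieces properly contained in $A$, which proves uniqueness. As there are
more than two of them, $A$ is neither a single edge nor a union of two smaller
pieces. This excludes the types $s$ and $p$. \qed

The \emph{3-connected components} of $g$ are the 3-connected cores of its
dissections. Write $\kappa(g)$ for the family of these cores, and put
$\kappa(N)=\kappa(N\cup01)$ for a network $N$. This family is empty for $K_2$,
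for multiple edges and for polygons, none of which has four vertices of degree
at least 3. For a 3-connected graph $M$ it consists of $M$ alone. Indeed,
Lemma~\ref{lem:rigid}, applied to the dissection into single edges, shows that
the only pieces of $M$ are its edges and their complements.

\begin{corol}\label{cor:add}
If a graph $g$ has a dissection with core $M$ and parts $A_1,\ldots,A_k$, then
$\kappa(g)=\kappa(M)+\kappa(A_1)+\cdots+\kappa(A_k)$.
\end{corol}
\proof For a piece $A$ of a 2-connected multigraph $G$, let $G/A$ be the result
of replacing $A$ with an edge. By Lemma~\ref{lem:basic}~b), the dissections of
$G/A$ correspond to those of $G$ in which $A$ lies within a part, and the cores
are the same. The two alternatives of Lemma~\ref{lem:rigid} exclude each other,
so
\begin{equation}\label{eq:split}
\kappa(G)=\kappa(G/A)+\kappa(G/A^c).
\end{equation}
Taking two parallel edges for $A$ shows that doubling an edge does not change
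$\kappa$. Hence the last term of (\ref{eq:split}) is $\kappa(A)$, whether or
not the poles are adjacent in $A$. Now replace $A_1,\ldots,A_k$ in turn. \qed

\section{The dissymmetry theorem for 2-connected graphs}

Let $g$ be a 2-connected graph with $m\geq3$ edges.

\begin{defn}
\emph{a) A \emph{frame} of $g$ is a dissection with 3-connected core, or a
dissection whose core is a polygon and none of whose parts is an $s$-network.
The cores of the frames are the \emph{3-components} of $g$.\\
b) A \emph{hinge} is an adjacent or separating pair $\{a,b\}$ at which $g$ is
not just the parallel composition of two $s$-networks. Its \emph{parts} are the
branches at $\{a,b\}$ and the edge $ab$, if present. A \emph{bond} is a
separating hinge.\\
c) A \emph{link} is a branch at a hinge. Equivalently, it is a piece $A$ which
is a branch, such that $A$ and $A^c$ are not both $s$-networks.}
\end{defn}

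Each frame and each hinge partitions the edges of $g$, and every edge is itself
a hinge. A link is a branch at exactly one hinge, its pair of poles. There is a
matching statement for frames.

\begin{lemma}\label{lem:link}
A piece $A$ is a link if and only if $A^c$ is a part of a frame. This frame is
unique.
\end{lemma}
\proof By Proposition~\ref{prop:h}, such a frame with 3-connected core exists
exactly when $A$ has type $h$, and it is unique. One with a polygon as its core
exists exactly when $A$ has type $s$ and $A^c$ does not. Its other parts are
then the factors into which the cutvertices divide $A$. \qed

We can thus speak of \emph{the frame} and \emph{the hinge} of a link. Call a
3-component and a hinge \emph{adjacent} if the hinge is an edge of the
3-component. By Lemma~\ref{lem:link}, the adjacent pairs correspond bijectively
to the links.

\begin{propos}\label{prop:count}
Send each link $A$ to its frame if $|A|\leq m/2$, and to its hinge otherwise.
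This map is injective, and its image consists of all the frames and hinges
except one.
\end{propos}
\proof A hinge has at most one part $A$ with more than $m/2$ edges. A frame,
having at least three parts, has at most one part $A^c$ with $m/2$ edges or
more. So the map is injective.

Now fix an edge $e$. Each frame has exactly one part $A^c$ containing $e$, so
there are as many frames as links avoiding $e$. Each hinge has exactly one
branch containing $e$, except for the hinge $e$, which has none. So there is
one more hinge than there are links containing $e$. Altogether, the frames and
hinges outnumber the links by one. \qed

Let $\F$ be a species of 3-connected graphs. Let $\B$ be the species of
2-connected graphs $g$, including $K_2$, for which every member of $\kappa(g)$
is in $\F$. Write $\B^{\,\circ}$, $\B^{\,\bullet}$ and $\B^{\,\circ-\bullet}$
for the graphs of $\B$ rooted, respectively, at a 3-component, at a bond, and
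at a 3-component together with an adjacent bond.

\begin{theorem}[Dissymmetry Theorem]\label{theo:dissym}
For every species $\F$ of 3-connected graphs, there is a species isomorphism
\begin{equation}\label{eq:dissym}
\B^{\,\circ}+\B^{\,\bullet}=\B-K_2+\B^{\,\circ-\bullet}.
\end{equation}
\end{theorem}
\proof The graph $K_2$ has no rootings, so let $g\in\B-K_2$. A hinge that is
not a bond is an edge with a single branch. This link has $m-1>m/2$ edges and
is sent to its hinge by the map of Proposition~\ref{prop:count}. Discard these
hinges and their links. What is left is an injection of the
$\B^{\,\circ-\bullet}$-rootings of $g$ into its $\B^{\,\circ}$- and
$\B^{\,\bullet}$-rootings which misses exactly one. Match that one with the
unrooted graph $g$. The map is defined without reference to the labels or to
the edge $e$, so the bijection commutes with relabelling. \qed

\noindent\textbf{Example.} The graph $K_4$ minus an edge has two frames, five
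hinges and six links. The two links with two edges go to the triangles, and the
four links with four edges go to the outer edges. The bond is left over.

\section{Functional equations}

Let $\R$ be the species of networks $N$ with $N\cup01\in\B$, and let $\S$, $\P$
and $\H$ be its subspecies of types $s$, $p$ and $h$. Let $\F_{0,1}$ be the
species of networks obtained from a graph of $\F$ by deleting an edge and
making its ends the poles, in either order. By Lemma~\ref{lem:basic}~d) and
Corollary~\ref{cor:add}, we have the following rule.
\begin{enumerate}
\item[$(*)$] Let the graph $g$ arise by substituting networks in a polygon, a
multiple edge or a 3-connected graph $M$. Then $g\in\B$ if and only if all the
networks are in $\R$ and, in the last case, $M\in\F$.
\end{enumerate}

\begin{theorem}\label{theo:networks}
\emph{a)} The composition $\F_{0,1}\uparrow\N$ is canonical for every symmetric
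species $\N$ of networks.\\
\emph{b)} We have $\R=\S+\P+\H$, with
\begin{eqnarray}
\H&=&\F_{0,1}\uparrow\R,\label{eq:H}\\
\S&=&(\R-\S)X\R\ =\ \frac{X\R^2}{1+X\R},\label{eq:S}\\
\P&=&(1+y)E_{\geq2}(\H+\S)+y(\H+\S)+y.\label{eq:P}
\end{eqnarray}
\emph{c)} The species $\R$ is determined by the equation
\begin{equation}\label{eq:R}
\R=(1+y)\,E\left(\F_{0,1}\uparrow\R+\frac{X\R^2}{1+X\R}\right)-1.
\end{equation}
\end{theorem}
\proof A network $N$ with a core in $\F_{0,1}$ has non-adjacent poles. Such a
core amounts to a dissection of $N\cup01$ which has its core in $\F$ and the
edge $01$ as a part. Proposition~\ref{prop:h}, with $A=N$, gives a), and
together with $(*)$ it gives (\ref{eq:H}). Cutting an $s$-network at its first
cutvertex gives (\ref{eq:S}), and splitting a $p$-network into its branches
and its edge $01$, if any, gives (\ref{eq:P}). In both cases, $(*)$ shows that
the network is in $\R$ exactly when its factors are.

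Adding $\H+\S$ to (\ref{eq:P}) yields (\ref{eq:R}). Every core in $\F_{0,1}$
has internal vertices, and every term of $X\R^2-X^2\R^3+\cdots$ has a factor
$X$. So the terms of degree $n$ on the right of (\ref{eq:R}) involve only
networks of $\R$ with fewer than $n$ internal vertices, and the equation
determines $\R$ by induction on $n$. \qed

The operator $K_2\uparrow$ labels the poles of a network and remembers them as
an unordered pair. In its argument, products and sets denote parallel
compositions whose factors are remembered, and exchanging the poles acts on
every factor.

\begin{theorem}\label{theo:rootings}
The rooted species are given by
\begin{eqnarray}
\B^{\,\circ}&=&\F\uparrow\R+\C\uparrow(\R-\S),\label{eq:white}\\
\B^{\,\bullet}&=&K_2\uparrow\big((1+y)E_{\geq2}(\H+\S)-E_2(\S)\big)
\label{eq:black}\\
&=&K_2\uparrow\big(\R-(1+y)(\H+\S)-y-E_2(\S)\big),\label{eq:black2}\\
\B^{\,\circ-\bullet}&=&K_2\uparrow\big((\H+\S)(\R-y)-\S^2\big).
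\label{eq:both}
\end{eqnarray}
\end{theorem}
\proof In view of $(*)$, formula (\ref{eq:white}) restates the definition of a
frame, and (\ref{eq:black}) that of a bond. Formula (\ref{eq:black2}) follows
by (\ref{eq:P}). A $\B^{\,\circ-\bullet}$-structure is a graph with a link $A$
whose poles are a separating pair. It thus consists of a branch $A$ in parallel
with a network $A^c$ other than a single edge, not both of type $s$. This is
(\ref{eq:both}). \qed

\begin{corol}[Explicit form]\label{cor:explicit}
With $\R$, $\S$ and $\H$ as in Theorem~\ref{theo:networks},
\begin{eqnarray}
\B&=&\F\uparrow\R+\C\uparrow(\R-\S)\nonumber\\
&&+\ K_2\uparrow\big(\R-(\H+\S)(\R+1)-E_2(\S)+\S^2\big).
\end{eqnarray}
\end{corol}
\proof Insert (\ref{eq:white}), (\ref{eq:black2}), (\ref{eq:both}) and
$K_2=K_2\uparrow y$ in (\ref{eq:dissym}). The terms in $y$ cancel. \qed

\noindent\textbf{Remark.} All these bijections preserve the underlying graph,
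and hence the action of automorphisms on its edges. They therefore apply to the
edge index series of \cite{GLLW}, as well as to the labelled and unlabelled
generating functions.

\section{The classical 3-decomposition}

In \cite{GLLW}, a graph is assembled by gluing 3-connected graphs and polygons
along edges in a tree-like way. A glued edge may be kept or erased, except that
it must be kept if it joins just two polygons. In precise terms, a
\emph{3-decomposition} of a 2-connected graph $g\neq K_2$ is a family of
3-connected graphs and polygons, on subsets of the vertices of $g$, with the
following properties.
\begin{enumerate}
\item[(i)] The incidence graph $T$ between these graphs (white nodes) and their
edges (black nodes, regarded as pairs of vertices) is a tree. The nodes
containing any given vertex of $g$ form a subtree.
\item[(ii)] Every edge of $g$ is a black node, and every black leaf is an edge
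of $g$.
\item[(iii)] A black node whose neighbors are just two polygons is an edge
of~$g$.
\end{enumerate}
The tree $\mathrm{tc}(g)$ of \cite{GLLW} is $T$ without its black leaves.

\begin{propos}
The graph $g$ has exactly one 3-decomposition. Its white nodes are the
3-components of Section~3, its black nodes are the hinges, and the black nodes
of $\mathrm{tc}(g)$ are the bonds.
\end{propos}
\proof A family satisfying (i) and (ii) exists by the usual induction. If $g$
has no separating pair, take $g$ alone. Otherwise, take a separating pair
$\{a,b\}$, decompose $A\cup ab$ for each branch $A$ at this pair, and identify
the black nodes $ab$. Merging two polygons as long as (iii) fails then gives a
3-decomposition.

Now consider any 3-decomposition. For an edge $t$ of $T$ joining a white node
$w$ to a black node $ab$, let $A_t$ be the set of edges of $g$ on the side of
$t$ that contains $w$. Both sides contain leaves of $T$, so $A_t$ and $A_t^c$
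are non-empty by (ii). By (i), they are pieces with poles $a,b$. The sets
$A_t^c$ with $t$ incident to $w$ form a dissection with core $w$. Thus $A_t$
has type $s$ if $w$ is a polygon, and has type $h$ otherwise, by
Proposition~\ref{prop:h}. The sets $A_t$ with $t$ incident to $ab$ partition
the edges of $g$ other than $ab$, so they are all the branches at $\{a,b\}$. By
(ii) and (iii), this pair is a hinge, and it is a bond exactly when it is not a
leaf. Hence each $A_t$ is a link, and so the dissection at each white node is a
frame.

Let $\Gamma$ be the graph on the frames and hinges in which each link joins its
frame to its hinge. We have shown that $T$ is a subgraph of $\Gamma$ containing
every edge of $\Gamma$ at each of its nodes. It remains to see that $\Gamma$ is
connected. Fix an edge $e$ of $g$, and leave each node other than the hinge $e$
by the link given by its part containing $e$. This part does not grow when we
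pass from a frame to a hinge. It shrinks when we pass from a hinge to a frame,
since a frame has at least three parts. So every such walk ends at the hinge
$e$, and $T=\Gamma$. \qed

\end{document}
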